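# Group testing on bipartite graphs: exact halving and the counting bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** When one defective item lies on each side of a partition, the possible defective pairs form a bipartite graph. Chang and Hwang conjectured that if there are $2^k$ such pairs, some group test divides them exactly in half. Equivalently, a bipartite graph with $2^k$ edges has an induced subgraph with $2^{k-1}$ edges. We prove this for all sufficiently large $k$. The proof shows that a large bipartite graph with $e$ edges either is nearly complete or has induced subgraphs with every number of edges from $e/10$ to $e/2$. This also solves the multiplication table problem for bipartite graphs up to a constant factor. Finally, we show that $k$ tests suffice for every bipartite graph with at most $(1-o(1))2^k$ edges.

## 1. Can the first test halve the candidates?

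One item on the left and one on the right are defective. We know which pairs may occur and regard them as the edges of a bipartite graph $G$. Its vertex classes are the *shores*. A test selects some vertices and says whether they include a defective. Write $t(G)$ for the least number of adaptive tests that always finds the pair. If $G$ has $e$ edges, then $t(G)\ge\lceil\log_2e\rceil$. A negative answer leaves the subgraph induced by the untested vertices. We call the number of edges of an induced subgraph a *size* of $G$.

Take $K_{7,9}$ together with one disjoint edge. There are 64 candidates, so a search in six tests must first leave exactly 32 on each answer. Testing everything except a $K_{4,8}$ does this. Now replace $K_{7,9}$ by $K_{5,9}$. No test halves the 46 candidates, since neither 22 nor 23 is a product $xy$ with $x\le5$ and $y\le9$. An even number of edges is not enough. Is a power of two enough?

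Chang and Hwang conjectured that it is [CH80]; see also [DH00, C14]. Taken for all powers of two, their conjecture says that every bipartite graph attains the counting bound. They proved that complete bipartite graphs attain it [CH81]. That theorem is the benchmark against which Karpelevitch [K26] measures tests that report the number of defectives. For arbitrary graphs, Damaschke [D94] proved $t(G)\le\lceil\log_2e\rceil+1$. Juan and Chang [JC02] showed that $k$ tests suffice for a bipartite graph with up to $(41/64+o(1))2^k$ edges. Our first theorem proves the halving conjecture for large graphs.

**Theorem 1 (Exact halving).** *For all sufficiently large $k$, every bipartite graph with at least $2^k$ edges has an induced subgraph with exactly $2^{k-1}$ edges.*

The power of two matters only for graphs like those in the example. A *biclique* is a complete bipartite subgraph.

**Theorem 2 (All middle sizes).** *Let $G$ be a bipartite graph with $e$ edges, where $e$ is sufficiently large. If no biclique of $G$ has at least $0.9e$ edges, then every integer in $[e/10,e/2]$ is a size of $G$.*

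The sizes of $K_{m,m}$ are the entries of the multiplication table. Narayanan, Sahasrabudhe and Tomon [NST17] conjectured that no bipartite graph with $m^2$ edges has fewer sizes. They proved that there are always $\Omega(e/(\log e)^{12})$. Baksys and Chen [BC21] and Long and Ploscaru [LP23] obtained linearly many under Ramsey hypotheses. Theorem 2 proves the conjecture up to a constant factor.

**Corollary 3 (The multiplication table).** *Put $\delta=1-(1+\ln\ln2)/\ln2=0.086\ldots$. Every bipartite graph with $e$ edges has*
$$\Omega\left(\frac{e}{(\log e)^{\delta}(\log\log e)^{3/2}}\right)$$
*distinct sizes. By Ford's theorem [F08], $K_{m,m}$ attains this order.*

Our last result concerns the whole search. It raises the constant $41/64$ to one.

**Theorem 4 (The counting bound).** *For every $\varepsilon>0$ and all sufficiently large $k$, every bipartite graph $G$ with at most $(1-\varepsilon)2^k$ edges has $t(G)\le k$.*

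Once the chosen vertices of one shore are fixed, the sizes are subset sums of degrees on the other. We delete vertices to make many pairs of degrees coprime, and then apply a theorem of Lev [L10]. Coprime degrees were already used in [NST17] to count sizes. Exchanges of vertices with nearly equal degrees are familiar from work on Ramsey graphs, including [LP23]. When there are too few different degrees, we must adjust both shores together. Sections 2–4 prove Theorem 2, Section 5 treats nearly complete graphs, and Section 6 proves Theorem 4.

## 2. How to reach a prescribed size

### 2.1 Notation and the statement to be proved

In Sections 2–4, $G$ has left shore $A$, right shore $B$, no isolated vertices, and a sufficiently large number $e$ of edges. Put
$$n=\sqrt e,\qquad \lambda=n^{0.0001},\qquad \Delta=n/\lambda,\qquad \eta=\lambda^{-1/5}.$$
Large parameters that count objects are rounded without comment. We write $f\gg g$ for $g=O(f)$, and $\Gamma(v)$ for the neighbourhood of $v$. The *mass* of a vertex set is the sum of its degrees. Two vertices on one shore are *twins* if they have the same neighbourhood.

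We use two elementary facts.

*Trimming.* A bipartite graph with $m\ge1$ edges has a vertex of degree between $1$ and $\sqrt m$. Deleting such vertices in turn shows that, for $1\le R\le m$, there are sizes within $O(\sqrt R)$ of $R$ both from above and from below.

*Rectangles.* If $2^i\le a<2^{i+1}$ and $2^j\le b<2^{j+1}$, then every power of two up to $2^{i+j}$ is a size of $K_{a,b}$. Since $2^{i+j}>ab/4$, this includes every power of two up to $ab/2$.

The following proposition contains Theorem 2.

**Proposition 5.** *Suppose that an integer $N\in[e/10,e/2]$ is not a size of $G$. Then $G$ contains a biclique $K_{a,b}$ with $a\le b$ and $ab\ge0.9e$, such that $a\ge e^{0.3}$ or $e-ab<b$.*

### 2.2 Making two degrees coprime

We need one random deletion that works for any given pair of neighbourhoods and preserves more than half the edges.

**Lemma 6.** *There is an absolute constant $c>0$ with the following property. Give the elements of a finite set $\Omega$ nonnegative weights of total at most one. Choose $p$ uniformly from $[0,1]$ and delete each element independently with probability $p$. Let $X,Y\subseteq\Omega$ be distinct and nonempty. If $|X|=|Y|\ge2$, assume that $X\triangle Y$ has an element of weight at most $0.4$. Then, with probability at least $c/\log(2|\Omega|)$,*

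- *the deleted weight is at most $0.47$, and*
- *the numbers of survivors in $X$ and $Y$ are coprime and are at least $c|X|$ and $c|Y|$, respectively.*

When these conclusions hold, we call the pair *good*.

*Proof.* Let $d=|X|\ge|Y|$. First suppose that $d$ is below a large constant. It suffices to find a subset of $X\cup Y$, of weight at most $0.4$, whose deletion leaves two positive coprime numbers. Indeed, with probability bounded away from zero, $p$ lies in $[0.005,0.01]$, exactly this subset of $X\cup Y$ is deleted, and the weight deleted elsewhere is at most $0.07$.

If $|Y|=1$, delete nothing. If $|Y|=d\ge2$, delete the element provided by the hypothesis. Otherwise $d>|Y|\ge2$. Let $q$ be the largest prime not exceeding $d$. Then $q\ge(2d+1)/3$. For $d<30$ this is checked directly. For $d\ge30$ it follows from Nagura's theorem [N52] that $(x,6x/5)$ contains a prime when $x\ge25$.

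Protect one element of $Y$ and delete the $d-q$ lightest unprotected elements of $X$. Their weight is at most $(d-q)/(d-1)\le1/3$. Now $X$ has $q$ survivors and $Y$ has between $1$ and $2q-1$. These numbers are coprime unless they are equal. If they are equal, some deleted element lies outside $Y$, because $|Y|<d$. Restore it to obtain $q+1$ and $q$.

Now let $d$ be large. The number $r$ of elements deleted from $X$ is uniform on $\{0,\ldots,d\}$. Given $r$, the variable $p$ has mean $(r+1)/(d+2)$ and variance $O(1/d)$. By the prime number theorem, with probability $\gg1/\log d$ the number $q=d-r$ is prime and
$$0.001d\le r\le0.002d,\qquad 0.0005\le p\le0.003.$$
Condition on such $p$ and $r$. Each element is deleted with probability at most $0.003$. By Markov's inequality, the following hold together with probability at least $0.9$: the deleted weight is at most $0.07$, at least half of $Y$ survives, and up to three prescribed elements survive. The pair is then good unless $Y$ has exactly $q$ survivors.

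If $|X|>|Y|$ and $|Y\setminus X|\le2$, prescribe $|Y\setminus X|+1$ elements of $X\setminus Y$. This rules out equality.

In every other case $Y\setminus X$ has an element $w$ of weight at most $0.4$, after exchanging the names of two equally large sets if necessary. Prescribe $w$. In each outcome with equality, delete $w$ as well. This change is injective, multiplies the probability by $p/(1-p)\ge0.0005$, and produces a good outcome. ∎

By averaging, any weighted family of eligible pairs has an outcome in which the good pairs carry at least a fraction $c/\log(2|\Omega|)$ of its total weight.

### 2.3 From a short interval to a long one

**Lemma 7 (Lev [L10, Corollary 1]).** *Let $S_1,\ldots,S_\ell\subseteq[0,L]$ be integer sets, each with at least $m\ge3$ elements. Suppose that none lies in an arithmetic progression of difference greater than one. If $\ell\ge2\lceil(L-1)/(m-2)\rceil$, then $S_1+\cdots+S_\ell$ contains at least $\ell(m-1)$ consecutive integers.*

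We also use the fact that the subset sums of $m-1$ integers coprime to $m$ meet every residue class modulo $m$. Each new integer enlarges the set of residues until that set is complete.

**Lemma 8.** *Let $H$ be an induced subgraph of $G$ with at least $0.51e$ edges, and measure degrees in $H$. Let $Z$ be a set of left vertices of mass at most $\eta^2e$. Suppose that the subset sums of their degrees include $U\ge\Delta$ consecutive integers. Suppose also that the left vertices outside $Z$ of degree at most $U$ have mass at least $\eta e$. Then every integer $N\in[e/10,e/2]$ is a size.*

*Proof.* Let the consecutive sums begin at $z\le\eta^2e$. Start with $H-Z$, which has more than $N$ edges. It suffices to bring the count into $(N-z-U,\,N-z]$ without deleting a neighbour of $Z$.

First delete left vertices of degree in $(U,\eta e]$, one at a time. Stop early if the next deletion would bring the count to at most $N-z$. Next delete the left vertices of degree at most $U$, one at a time. If the first stage stopped early, the count enters the required interval during this second stage.

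Otherwise, if the interval has not yet been reached, at most $1/\eta$ left vertices remain. Delete the right vertices with no neighbour in $Z$, one at a time. Each step removes at most $1/\eta\le U$ edges. At the end there are at most $\eta^2e/\eta<N-z$ edges, so the count enters the interval on the way. ∎

## 3. When many edges have an endpoint of small degree

Fix $N\in[e/10,e/2]$. In each case of this section and the next, we either show that $N$ is a size or find the biclique of Proposition 5.

First suppose that two vertices on one shore, say the right, have degree above $0.4e$. Keep only these two right vertices.

If they are not twins, the left degrees are at most two, one of them equals one, and their sum exceeds $0.8e$. Their subset sums include $N$.

If they are twins and $G$ has no other right vertex, then $G$ is itself a biclique. Otherwise keep one further right vertex. Its degree is below $0.2e$. The left degrees are now at most three, at least $0.2e$ of them equal two, and at least one is odd. Again their subset sums include $N$.

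We may therefore assume that each shore has at most one vertex of degree above $0.4e$. Give each $w\in B$ the weight $\deg(w)/e$. Lemma 6 now applies to the neighbourhoods of any two left vertices that are not twins.

Call a vertex *light* if its degree is at most $\Delta$. In this section the light vertices of some shore, say the left, have mass at least $e/100$. Take a maximal family of disjoint pairs of light left vertices that are not twins. All unpaired light left vertices are twins of each other.

### 3.1 The pairs carry many edges

Suppose that the pairs have mass at least $e/200$. Lemma 6 leaves a graph with at least $0.53e$ edges in which the good pairs still have mass $\gg e/\log e$. There are $\gg n\lambda/\log e$ good pairs, so we can choose $4\Delta$ of them.

A good pair with degrees $x,y$ supplies the set $\{0,x,y,x+y\}\subseteq[0,2\Delta]$. This set has at least three elements and greatest common divisor one. Lemma 7 gives more than $\Delta$ consecutive subset sums. The chosen pairs have mass at most $8\Delta^2\le\eta^2e$, and the other good pairs have mass at least $\eta e$. By Lemma 8, $N$ is a size.

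### 3.2 One class of twins carries many edges

Otherwise some full class $A_1$ of left twins has mass at least $e/200$ and a common neighbourhood $B_1$ of size $d\le\Delta$. Put $s=d\sqrt\lambda$. Note that $ds=o(e)$. We will use the degree of this class as a modulus.

**At least $s$ left vertices lie outside $A_1$.** At least $s/2$ of them have degree at most $2e/s$. Apply Lemma 6 to the pairs $B_1,\Gamma(v)$ for these vertices $v$. Some outcome has $\gg s/\log e$ good pairs, and hence at least $d$ of them. In that outcome the vertices of $A_1$ have a common degree $m$ with $cd\le m\le d$.

Choose $m-1$ vertices from the good pairs, outside $A_1$. Their degrees are coprime to $m$, so their subset sums meet every residue class. Their mass is at most $2e/\sqrt\lambda$. Add just enough vertices of $A_1$ to contribute mass at least $3e/\sqrt\lambda$. The resulting set $Z$ has mass at most $\eta^2e$, and its subset sums include all integers from $2e/\sqrt\lambda$ to $3e/\sqrt\lambda$. The rest of $A_1$ has mass $\gg e$. Lemma 8 applies with $U=\Delta$.

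**Fewer than $s$ left vertices lie outside $A_1$, but at least $s$ right vertices lie outside $B_1$.** These right vertices have no neighbours in $A_1$, so their degrees are below $s$. Put $\Omega=B_1\cup(A\setminus A_1)$. Its mass is at most $e+ds$. Give its vertices weights proportional to their degrees, and apply Lemma 6 to $B_1,\Gamma(w)$ for $w\in B\setminus B_1$. The two sets are disjoint. If both have at least two elements, their union has an element of weight at most $1/4$, so the hypothesis holds.

We obtain a graph with at least $0.52e$ edges in which $A_1$ has common degree $m\ge cd$ and mass $\mu\gg e$. It also has a set $Z\subseteq B\setminus B_1$ of $m-1$ vertices with degrees coprime to $m$. The mass of $Z$ is at most $ds$.

Remove $A_1$ and $Z$. Delete further right vertices outside $B_1$, one at a time, until the count $C$ is at most $N-ds$. This must happen, since deleting them all leaves at most $ds$ edges. If no deletion was needed, then $C\ge0.52e-\mu-ds\ge N-\mu$. Otherwise $C>N-ds-s\ge N-\mu$.

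Restore a subset of $Z$ whose mass is congruent to $N-C$ modulo $m$. The number of edges still missing is a multiple of $m$ between $0$ and $\mu$. Restoring vertices of $A_1$ supplies it.

**Fewer than $s$ vertices lie outside on each shore.** Then
$$e-d|A_1|\le s(d+s)\le2d^2\lambda\le2e/\lambda.$$
The biclique on $A_1\cup B_1$ has at least $0.9e$ edges, and $|A_1|>d$. If $d<e^{0.3}$, then $2d^2\lambda<|A_1|$. This is the conclusion of Proposition 5.

## 4. When almost all degrees are large

Now the light vertices on each shore have mass below $e/100$. Delete them. At most $n\lambda$ vertices remain on each shore. Then repeatedly delete vertices of degree below $\Delta/1000$. This loses at most $0.002e$ further edges. We obtain an induced subgraph $G_0$ with at least $0.97e$ edges and all degrees in $[\Delta/1000,\,n\lambda]$. Throughout this section we work in $G_0$.

Call a class of left twins *large* if it has at least $n^{0.99}$ members. Suppose that there is at most one large class and that fewer than $n/\lambda^2$ left vertices lie outside large classes. Those vertices have mass at most $e/\lambda$. There is then exactly one large class, and it gives a biclique with at least $0.9e$ edges and both sides larger than $e^{0.3}$. Proposition 5 holds in this case.

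The two other possibilities are treated in Sections 4.2 and 4.3. Both use the following lemma.

### 4.1 Adjusting both shores at once

A *switch* is a pair of disjoint sets of left vertices whose masses differ by exactly one. We may have too few switches to bridge the gap caused by deleting one vertex. We therefore add left vertices and remove right vertices at nearly equal rates. The count then moves slowly, while a quadratic term makes it travel far enough.

**Lemma 9.** *Put $U=n^{0.95}$. Suppose that an induced subgraph of $G_0$ with at least $0.9e$ edges contains the following.*

1. *There are $U$ vertex-disjoint switches, with at most $n^{0.99}$ vertices in total.*
2. *There is a set $X$ of $U$ further left vertices, all of the same degree $D$.*
3. *There are $U$ disjoint sets of right vertices, called packets, each with at most $n^{0.04}$ members. For some $\kappa\ge1$, each vertex of $X$ has exactly $\kappa$ neighbours in each packet. Each packet sends equally many edges to the two sets of any switch.*

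*Then $N$ is a size.*

*Proof.* Select all right vertices, the set of smaller mass in each switch, and half of $X$. The switches and $X$ have mass $o(e)$. Add other left vertices until the count is within $n\lambda$ of $N$.

For each packet, count its edges to the selected left vertices outside $X$. These numbers lie in $[0,n^{1.05}]$. Put $h=n^{0.7}$. Sorting the $U$ numbers shows that some $2h$ packets have counts
$$\beta_1\le\cdots\le\beta_{2h},\qquad \beta_{2h}-\beta_1=O(n^{0.8}).$$
If we select $x$ vertices of $X$ and delete the first $y$ of these packets, the number of edges is
$$F(x,y)=C+x(D-\kappa y)-\sum_{i\le y}\beta_i,$$
where $C$ is constant.

Put $D_0=D-\kappa h$. Since $D\ge\kappa U$, we have $U/2\le D_0\le n\lambda$. Deleting $h$ packets removes at most $n^{1.75}$ edges. We can compensate by changing $x$ by $O(n^{0.8})$. Thus some $x_0=(1/2+o(1))U$ satisfies
$$N\le F(x_0,h)<N+n\lambda.$$

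Put $\beta=\beta_h+\kappa x_0$, so that $U/3\le\beta\le n^{1.05}$. Dirichlet's approximation theorem gives integers $s,t$ with
$$1\le t\le n^{0.08},\qquad |sD_0-t\beta|\le D_0n^{-0.08}\le n^{0.93}.$$
The bounds on $\beta$ and $D_0$ give $1\le s\le3n^{0.18}$. Let $J=n^{0.51}$ and define
$$f(j)=F(x_0+sj,\ h+tj)\qquad(|j|\le J).$$
Both arguments stay in their allowed ranges. Consecutive values satisfy
$$f(j+1)-f(j)=sD_0-t\beta+O(tn^{0.8}+\kappa stJ)=O(n^{0.93}).$$
On the other hand, the partial sums of the increasing sequence $\beta_i$ are convex. Hence
$$f(J)+f(-J)\le2f(0)-2\kappa stJ^2\le2f(0)-2n^{1.02}.$$
One of $f(J)$ and $f(-J)$ is therefore below $N$, while $f(0)\ge N$. Some $f(j)$ lies in $[N-U,N]$.

Deleting packets preserves the difference of one in every switch. Exchange the selected set in exactly $N-f(j)$ switches. ∎

### 4.2 Many vertices outside the large classes

Let $Q$ consist of $n/\lambda^2$ left vertices outside the large classes. Put $\sigma=\lambda^{50}$. Call $u$ and $v$ *close* if $|\Gamma(u)\triangle\Gamma(v)|\le\sigma$.

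**Every vertex of $Q$ is close to at most $|Q|/\lambda^{25}$ vertices of $Q$.** Perform the deletion of Lemma 6 on the right shore, with weights proportional to degrees.

Given $p$, the difference of the surviving degrees of two vertices that are not close is a signed sum of more than $\sigma$ independent Bernoulli variables. At least half have the same sign. The standard bound for a binomial probability shows that the sum is zero with probability $O((\sigma p(1-p))^{-1/2})$. Integrating over $p$ gives $O(\lambda^{-25})$.

The expected number of ordered pairs in $Q$ with equal surviving degrees is thus $O(|Q|^2\lambda^{-25})$. Except with probability $O(1/\lambda)$, this number is at most $|Q|^2\lambda^{-24}$. In that event no degree is shared by more than $|Q|\lambda^{-12}$ vertices of $Q$.

The twin classes in $Q$ have size $o(|Q|)$, so $Q$ contains $|Q|/3$ disjoint pairs of vertices that are not twins. The expected proportion of good pairs is $\gg1/\log n$. We can therefore fix an outcome with the preceding multiplicity bound and with at least $\ell=n/\lambda^3$ good pairs. It retains at least $0.53\cdot0.97e>0.51e$ edges.

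Enlarge each of $\ell$ good pairs by $s=\lceil5\log_2\lambda\rceil$ unused vertices of $Q$ whose degrees have $2^s$ distinct subset sums. This can be done greedily. Each new degree must avoid at most $3^s\le3\lambda^8$ signed sums of its predecessors. These values exclude $o(|Q|)$ vertices, and only $\ell(s+2)=o(|Q|)$ vertices are used altogether.

Each group supplies at least $\lambda^5$ subset sums in $[0,(s+2)n\lambda]$. They include zero and two coprime numbers. Lemma 7 gives at least $n\lambda$ consecutive sums. The groups have total mass at most $(s+2)e/\lambda^2$. Since every left degree is at most $n\lambda$, Lemma 8 applies with $U=n\lambda$.

**Some $u_0\in Q$ is close to more than $n/\lambda^{27}$ vertices of $Q$.** Their degrees take at most $2\sigma+1$ values. At least $n^{0.992}$ of them therefore have the same degree. Each twin class among these has fewer than $n^{0.99}$ members. Choose $n^{0.96}$ disjoint pairs that have equal degrees and are not twins.

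For each pair, the symmetric difference of the neighbourhoods has between $1$ and $2\sigma$ elements. The union $W$ of these differences has $O(n^{0.965})$ elements, and hence mass $o(e)$. Delete each vertex of $W$ independently with probability $1/(4\sigma)$. A given symmetric difference loses exactly one element with probability at least $1/(8\sigma)$. In some outcome at least $n^{0.95}$ of the pairs become switches. Keep that many.

The vertices close to $u_0$ still have at most $2\sigma+1$ different degrees. Choose $n^{0.95}$ further ones of equal degree to form $X$. The number of surviving neighbours of $u_0$ adjacent to all of $X$ and all the switch vertices is at least
$$\Delta/1000-|W|-3\sigma n^{0.95}\ge n^{0.95}.$$
Use them as packets with one member each. Lemma 9 applies.

### 4.3 Two large classes

Let $A_1,A_2$ be large classes with neighbourhoods $\Gamma_1,\Gamma_2$, labelled so that $|\Gamma_1\setminus\Gamma_2|\ge|\Gamma_2\setminus\Gamma_1|$. Write $d_1,d_2$ for their current degrees. We will delete $O(n^{0.99})$ right vertices, which costs $o(e)$ edges. In each case $X$ will be a subset of $A_2$.

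If $|\Gamma_1\setminus\Gamma_2|<n^{0.99}$, delete all but one element of $\Gamma_1\triangle\Gamma_2$. One vertex from each class then forms a switch. Single vertices of $\Gamma_1\cap\Gamma_2$ serve as packets, and Lemma 9 applies.

Otherwise put $B'=\Gamma_1\setminus\Gamma_2$ and make the following choice.

- If $|\Gamma_2\setminus\Gamma_1|\ge n^{0.99}$, put $B''=\Gamma_2\setminus\Gamma_1$, $g'=d_1$ and $g''=d_2$.
- If not, delete $\Gamma_2\setminus\Gamma_1$ and put $B''=\Gamma_1\cap\Gamma_2$, $g'=d_1-d_2$ and $g''=d_2$.

Both sets have at least $n^{0.99}$ elements, and $g',g''\in[n^{0.99},n\lambda]$. Deleting a vertex of $B'$ lowers $g'$ by one and preserves $g''$. Deleting a vertex of $B''$ does the reverse.

Dirichlet's theorem gives coprime positive integers $p\le n^{0.02}$ and $q\le n^{0.031}$ with $|pg'-qg''|\le n^{0.981}$. The equation
$$ph'-qh''=pg'-qg''-1$$
has an integer solution with $0\le h',h''\le2n^{0.981}$. Delete $h'$ vertices of $B'$ and $h''$ vertices of $B''$. We now have $pg'-qg''=1$.

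This is an integer relation between $d_1$ and $d_2$. It describes a switch with at most $2p+q$ vertices. The two classes have room for $n^{0.95}$ disjoint copies of this switch and for $X$.

Form each packet from $q$ vertices of $B'$ and $p$ vertices of $B''$. There is room for $n^{0.95}$ packets. Deleting one preserves $pg'-qg''$, and each vertex of $X$ has $p$ neighbours in it. Lemma 9 applies once more. This completes the proofs of Proposition 5 and Theorem 2. ∎

### 4.4 Counting the sizes

*Proof of Corollary 3.* By Theorem 2 we may assume that $G$ contains $K_{a,b}$ with $a\le b$ and $ab\ge0.9e$. If $a\le100$, one star already has $\gg e$ sizes. Otherwise, every positive integer at most $ab/2$ with a divisor in $(a/2,a]$ is a size of $K_{a,b}$.

Ford [F08] proved that, uniformly for $3\le y\le\sqrt x$, the number of positive integers at most $x$ with a divisor in $(y,2y]$ has order
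$$\frac{x}{(\log y)^\delta(\log\log y)^{3/2}}.$$
Take $x=ab/2$ and $y=a/2$. ∎

## 5. Nearly complete graphs and the power of two

We now prove Theorem 1. Put $N=2^{k-1}$ and suppose that $N$ is not a size. By trimming, assume that $2N\le e\le2N+O(\sqrt N)$.

Consider any biclique $K_{a,b}$ with $a\le b$ and $ab\ge0.9e$. Let $2^i\le a<2^{i+1}$ and $2^j\le b<2^{j+1}$. The rectangle observation gives $0.45N<2^{i+j}<N$. Therefore
$$N=2^{i+j+1},\qquad a>0.9\cdot2^{i+1},\qquad b>0.9\cdot2^{j+1},\qquad e-ab>b.\tag{1}$$

Proposition 5 now supplies such a biclique with both sides at least $e^{0.3}$. Replace it by a biclique with the greatest number of edges. The two share at least $0.8e$ edges, so the new one has both sides at least $0.8e^{0.3}$. Call its sides $A_1$ on the left and $B_1$ on the right, with sizes $a\le b$. It satisfies (1) and $b\le a^{2.4}$.

### 5.1 A large irregularity would suffice

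**Lemma 10.** *Let $a$ be large, $a\le b\le a^{2.4}$, and $0.49ab\le M\le0.56ab$. There are integers $x\in[0.7a,0.75a]$ and $y\in[0.6b,0.8b]$ with $0\le M-xy\le a^{0.99}$.*

*Proof.* Van der Corput's third derivative test [T86, Theorem 5.11] says that if $|f'''|\asymp\rho$ on an interval of length $L\ge1$, then the sum of $\exp(2\pi\mathrm i f(x))$ over its integers is $O(L\rho^{1/6}+L^{1/2}\rho^{-1/6})$. Apply it to $f(x)=hM/x$ on $[0.7a,0.75a]$, with $\rho=hb/a^3$. For $1\le h\le a^{0.02}$ the bound is
$$O\big(a^{1/2}(hb)^{1/6}+a(hb)^{-1/6}\big)=O(a^{0.91}).$$
By the Erdős–Turán inequality [M94, Chapter 1], the number of these $x$ for which $M/x$ has fractional part at most $a^{-0.01}$ is
$$0.05a^{0.99}+O(a^{0.98}+a^{0.91}\log a).$$
This is positive. Take such an $x$ and put $y=\lfloor M/x\rfloor$. ∎

Call a left vertex $v\notin A_1$ *full* if it is adjacent to at least half of $B_1$, and *thin* otherwise. Its *exceptional set* $E(v)\subseteq B_1$ consists of its non-neighbours in the first case and its neighbours in the second. Make the same definitions for right vertices outside $B_1$, with exceptional sets in $A_1$. Put $U=\lceil a^{0.99}\rceil$ and $V=a^{0.995}$.

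We claim that on each shore the exceptional sets cover fewer than $V$ vertices. Suppose that they cover at least $V$ vertices of $B_1$.

We first find a set $Z$ of at most $V$ outside left vertices, all of one type, with three properties. Their exceptional sets have a union $W$ of size at most $b/2$. At least $U$ elements of $W$ lie in exactly one of those sets. Finally, $C=\sum_{v\in Z}|E(v)|$ is $o(ab)$.

If some $|E(v)|\ge U$, take $Z=\{v\}$. Otherwise choose vertices of one type, each covering a new element, until they cover at least $V/2$ elements. Their union has at most $V$ elements. Choose an integer $h$ uniformly from $[0,\log_2V+1]$, and retain each chosen vertex independently with probability $2^{-h}$. An element originally covered $\mu$ times is covered exactly once with probability bounded below whenever $\mu\le2^h<2\mu$. Some outcome therefore has $\gg V/\log a$ singly covered elements. It gives the required $Z$, with $C\le VU$.

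Let $x,y$ lie in the ranges of Lemma 10, and let $0\le\ell\le U$. On the right, select all of $W$ except $\ell$ singly covered elements. Add vertices of $B_1\setminus W$ to reach $y$ vertices. This is possible because $|W|\le y\le b-U$.

On the left, select $Z$. If its vertices are thin, add $x$ vertices of $A_1$. The size is $xy+C-\ell$. If they are full, add $x-|Z|$ vertices of $A_1$. The size is $xy-C+\ell$.

By (1), $0.5ab<N<ab/1.8$. Apply Lemma 10 with $M=N-C+U$ in the first case and $M=N+C$ in the second. A suitable $\ell$ gives exactly $N$ edges, a contradiction.

The same argument works with the shores exchanged, since $a/2\le x\le a-U$. This proves the claim.

### 5.2 Choosing a remainder that is a power of two

Let $A^+$ consist of $A_1$ and the full left vertices. Define $B^+$ likewise. Let $A^\circ\subseteq A_1$ and $B^\circ\subseteq B_1$ consist of the vertices in no exceptional set. Then
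$$|A^\circ|\ge a-V,\qquad |B^\circ|\ge b-V.$$
Every vertex of $A^\circ$ has neighbourhood exactly $B^+$. Every vertex of $B^\circ$ has neighbourhood exactly $A^+$.

If $|A^+|\ge2^{i+1}$, then $A^+\cup B^\circ$ contains $K_{2^{i+1},2^j}$, which has $N$ edges. Hence $\alpha=2^{i+1}-|A^+|\ge1$. Similarly $|B^+|\le2^{j+1}-1$. The number of edges with an endpoint outside $A^+\cup B^+$ is at least
$$2N-(2^{i+1}-\alpha)(2^{j+1}-1)\ge(\alpha+1)2^{i+1}-\alpha.\tag{2}$$
One of the graphs $G-A^+$ and $G-B^+$ has at least half this many edges. Call it $P$.

We choose a rectangle whose shortfall can be supplied by $P$. If $\alpha\ge3$, put $r=2$. If $\alpha\le2$, let $r$ be the least integer at least two that does not divide $j+1$. Since $\operatorname{lcm}(1,\ldots,r-1)\ge2^{r-2}$, we have $2^r=O(\log a)$. Put
$$x=(2^r-1)2^{i+1-r},\qquad y=\lfloor N/x\rfloor,\qquad \rho=N-xy.$$
Reducing $2^{j+r}$ modulo $2^r-1$ gives
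$$\rho=2^{\,i+1-r+(j\bmod r)}.$$
Thus $\rho$ is a power of two and $\rho\gg a/\log a$. Always $\rho\le2^i$. When $\alpha\le2$, the choice of $r$ gives $\rho\le2^{i-1}$. In either case (2) shows that $P$ has at least $3\rho$ edges.

Trim $P$ to $(3+o(1))\rho$ edges. By Theorem 2, either $\rho$ is a size or there is a biclique with more than $2\rho$ edges. In the latter case the rectangle observation again gives the size $\rho$. So $P$ has an induced subgraph $H$ with $\rho$ edges and no isolated vertices. Each shore of $H$ has at most $\rho\le\min(x,y)$ vertices.

It remains to check that the rectangle fits. By (1),
$$y\le\tfrac23\,2^{j+1}\le|B^\circ|.$$
If $r=2$, then $x=\tfrac34\,2^{i+1}\le|A^\circ|$. Otherwise $\alpha\le2$. The maximality of our biclique gives $|A^+|(b-V)\le ab$, and so $a\ge|A^+|-2V$. Consequently
$$|A^\circ|\ge2^{i+1}-2-3V\ge2^{i+1}-2^{i+1-r}=x.$$

Suppose that $P=G-A^+$. Add $x$ vertices of $A^\circ$ to $H$. Then add vertices of $B^\circ$ until exactly $y$ vertices of $B^+$ are present. The added right vertices have no neighbours in $H$. Each added left vertex has exactly $y$ neighbours. The resulting induced subgraph has $\rho+xy=N$ edges.

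If $P=G-B^+$, exchange the roles of the shores in this last paragraph. Both cases contradict our assumption, and Theorem 1 follows. ∎

## 6. How many tests does a whole search need?

Exact halving controls a search while many candidates remain. For Theorem 4 we also need to control its end. We steer every branch towards a forest.

A forest with at most $2^k$ edges can be searched in $k$ tests. Deleting leaves realizes every size, and either answer leaves a forest. The next lemma lets us combine such searches with little loss.

**Lemma 11.** *For each $\varepsilon>0$ there is an integer $j$ such that the following holds for large $k$. Let $G$ have at most $(1-2\varepsilon)2^k$ edges, and divide its left shore into two parts. There is a procedure using at most $j$ tests with this property: whenever it stops after $i$ tests, all surviving edges meet the same part, and there are at most $(1-\varepsilon)2^{k-i}$ of them.*

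*Proof.* Consider test number $i$. If each part meets at most $(1-\varepsilon)2^{k-i}$ surviving edges, test one part and stop.

Otherwise take a part that meets more. Trim the graph of its surviving edges to an induced subgraph whose size is at most $(1-\varepsilon)2^{k-i}$ and within $O(2^{k/2})$ of this bound. Test every vertex outside that subgraph. Stop on a negative answer and continue on a positive one.

After $i$ such positive answers, the number of surviving edges is at most
$$(1-2\varepsilon)2^k-(1-\varepsilon)(2^k-2^{k-i})+O(i2^{k/2}).$$
For a fixed $i$ with $2^{-i}<\varepsilon/2$, this is negative when $k$ is large. The procedure must have stopped earlier. ∎

Call a class of bipartite graphs *efficient* if Theorem 4 holds for its members. Fix $r$, and consider the graphs whose left shore splits into $r$ parts such that the edges meeting each part form a forest. Lemma 11 and induction on $r$ show that this class is efficient.

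In particular, graphs with a bounded number of vertices on one shore are efficient. So are graphs of bounded maximum degree $D$. For these, colour the left vertices with $D^2$ colours so that vertices with a common neighbour get different colours.

*Proof of Theorem 4.* We prove the following claim. Let $\mathcal C$ be a class closed under subgraphs. If, for each $D$, its members with left degrees at most $D$ form an efficient class, then $\mathcal C$ is efficient. Applied with the shores exchanged, the claim shows that graphs with bounded left degrees are efficient. A second application gives the theorem.

Let $G\in\mathcal C$ have at most $(1-2\varepsilon)2^k$ edges. Take $j$ from Lemma 11, a power of two $r\ge4/\varepsilon$, and a constant $\theta>0$ with $4r\theta2^j\le\varepsilon/4$. Use the lemma to separate the left vertices of degree above $\theta2^k$ from the others.

There are at most $1/\theta$ vertices of the first kind, so a branch ending with them can be finished. On any other branch we have $h\ge k-j$ tests left, at most $(1-\varepsilon)2^h$ edges, and left degrees at most $\theta2^{j+h}$.

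For each $i$, pack the left vertices with current degrees in $(2^{i-1},2^i]$ greedily into groups of mass at most $(1-\varepsilon/4)r2^i$. Give each group the *capacity* $r2^i$. Every group except the last for that $i$ has mass at least $1-\varepsilon/2$ times its capacity. Each group has at most $2r$ vertices. Hence there is a constant $i_0$ such that, for $i>i_0$, its edges can be searched in $\log_2(r2^i)$ tests.

Use these groups only for $i>i_0$. Pack the remaining left vertices, of degree at most $2^{i_0}$, in the same way into groups of one large constant capacity $2^{i_1}$. The hypothesis on $\mathcal C$ lets us search each such group in $i_1$ tests.

The total capacity is at most
$$\frac{1-\varepsilon}{1-\varepsilon/2}\,2^h+4r\theta2^{j+h}+2^{i_1}\le2^h$$
for large $k$. By Kraft's inequality there is a binary prefix code assigning a word of length $h-\log_2c$ to each group of capacity $c$. Find the word of the defective's group by testing, at each step, the union of the surviving groups whose next bit is one. The remaining tests suffice to search that group. ∎

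### What remains open

Theorem 1 leaves only finitely many possible counterexamples to the halving conjecture, apart from isolated vertices. We have not computed the threshold, and the exponents used here make it very large.

The theorem does not by itself give $t(G)=\lceil\log_2e\rceil$ for all large bipartite graphs. Repeated exact halving eventually reaches small graphs, where the conjecture is unproved. Can the exact cuts of Theorem 1 be steered towards forests, as the approximate cuts of Section 6 are? A positive answer would remove the factor $1-\varepsilon$ from Theorem 4.

For the multiplication table problem, Theorem 2 shows that every large extremal graph contains a biclique with nine tenths of its edges. It does not decide whether the exact minimum on $m^2$ edges is attained by $K_{m,m}$.

## References

[BC21] M. Baksys and X. Chen, On number of different sized induced subgraphs of bipartite-Ramsey graphs, arXiv:2109.08485.

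[C14] H.-B. Chen, A conjecture on bipartite graphs (in Chinese), *Mathmedia* 38(1) (2014), 22–29.

[CH80] G. J. Chang and F. K. Hwang, A group testing problem, *SIAM J. Algebraic Discrete Methods* 1 (1980), 21–24.

[CH81] G. J. Chang and F. K. Hwang, A group testing problem on two disjoint sets, *SIAM J. Algebraic Discrete Methods* 2 (1981), 35–38.

[D94] P. Damaschke, A tight upper bound for group testing in graphs, *Discrete Appl. Math.* 48 (1994), 101–109.

[DH00] D.-Z. Du and F. K. Hwang, *Combinatorial Group Testing and Its Applications*, 2nd ed., World Scientific, 2000.

[F08] K. Ford, The distribution of integers with a divisor in a given interval, *Ann. of Math.* 168 (2008), 367–433.

[JC02] S.-T. Juan and G. J. Chang, Group testing in bipartite graphs, *Taiwanese J. Math.* 6 (2002), 67–73.

[K26] F. Karpelevitch, Quantitative group testing with a fixed shore: sharp asymptotics and exact formulas, arXiv:2611.09076.

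[L10] V. F. Lev, Consecutive integers in high-multiplicity sumsets, *Acta Math. Hungar.* 129 (2010), 245–253; arXiv:0806.4580.

[LP23] E. Long and L. Ploscaru, A bipartite version of the Erdős–McKay conjecture, *Combin. Probab. Comput.* 32 (2023); arXiv:2207.12874.

[M94] H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis*, American Mathematical Society, 1994.

[N52] J. Nagura, On the interval containing at least one prime number, *Proc. Japan Acad.* 28 (1952), 177–181.

[NST17] B. Narayanan, J. Sahasrabudhe and I. Tomon, The multiplication table problem for bipartite graphs, *Combinatorica* 37 (2017), 991–1010; arXiv:1410.4532.

[T86] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
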